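\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\DEnd}{\operatorname{DEnd}}
\newcommand{\Hec}{\operatorname{Hec}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\centerline{\bf An elementary proof of the double centraliser property}
\centerline{\bf for Young permutation modules}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

Donkin proved that a Young permutation module for a Hecke algebra of type $A$
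has the double centraliser property when the coarsenings of the partitions
labelling its summands form a co-saturated set, and that its annihilator and
double centraliser then commute with base change. We give a short proof which
starts from the action of the generators on a permutation module and works
directly over any commutative ring. It produces a basis of the Hecke algebra, one
part of which is a basis of the annihilator while the other maps to a basis of the
double centraliser. Integral Schur--Weyl duality for partition algebras and the
description of the annihilator as a cell ideal follow.

\section{Introduction}

For a left module $P$ over a ring $R$, write $\Ann_R(P)$ for the annihilator and
$$\DEnd_R(P)=\End_{\End_R(P)}(P)$$
for the double centraliser. The action is a ring homomorphism $R\to\DEnd_R(P)$
with kernel $\Ann_R(P)$. If it is onto, $P$ is said to have the \emph{double
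centraliser property}.

Throughout, $A$ is a commutative ring, $q$ is a unit of $A$, and
$H=\Hec(n)_{A,q}$ is the Hecke algebra of the symmetric group $\Sym(n)$. For an
$A$-algebra $B$, not necessarily commutative, and an $A$-module $X$ we put
$X_B=B\otimes_AX$. The set $\Par(n)$ of partitions of $n$ carries the dominance
order $\unlhd$, and a subset is \emph{co-saturated} if it is closed upwards. We
write $\dim(\lambda)$ for the number of standard $\lambda$-tableaux.

A \emph{Young permutation module} is a finite direct sum $P$ of the permutation
modules $M(\lambda)$, $\lambda\in\Par(n)$, recalled in Section 2. Let $\zeta(P)$
be the set of $\lambda$ occurring in the sum. Let $\hat\zeta(P)$ be the set of
their \emph{coarsenings}, that is, the partitions obtained by collecting the parts
of some $\lambda\in\zeta(P)$ into groups and adding up each group.

Our subject is the main result of Donkin's paper
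\cite[Propositions 5.7, 5.9 and Corollary 5.10]{D}. It says that if
$\sigma=\hat\zeta(P)$ is co-saturated then $P$ has the double centraliser
property, its double centraliser has rank $\sum_{\lambda\in\sigma}\dim(\lambda)^2$,
and its annihilator and double centraliser commute with every base change
$A\to B$; and likewise for signed Young permutation modules. There $A$ is a
Dedekind domain or a field. We obtain all of this, for every $A$, in Corollary 4.2.

Two earlier proofs of the double centraliser property are known to us. Bowman,
Doty and Martin \cite{BDM} treat the tensor spaces on which partition algebras
act, by a detailed study of the matrices in the centraliser. Donkin treats the
general case. He starts from a double centraliser theorem for tilting modules of
$q$-Schur algebras, passes to Hecke algebras over fields by the Schur functor, and
reaches other rings by localisation and comparison with the semisimple case. The
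annihilator has been studied separately in \cite{Ha,DN,BDM2}, and for $q=1$
elementary descriptions of it in many cases are given in \cite{D2,Gr}.

The proof below needs no Schur algebras, tilting modules, cellular bases or
semisimplicity, and no reduction to fields. We assume only the usual basis of $H$
and formula (1) below. The idea is as follows. If an element of the double
centraliser vanishes on $M(\mu)$ for all $\mu\rhd\lambda$, then its effect on
$M(\lambda)$ is determined by its matrix entries at pairs of standard tableaux.
These entries can be matched by an element of $H$ which kills every $M(\mu)$ with
$\mu\ntrianglelefteq\lambda$. One subtracts this element and moves down the
dominance order.

The two facts just used rest on Lemmas 3.1 and 3.2. These lemmas are forms of
classical results of James and of Dipper and James, and we prove them in full in
Part I. Our contribution is to show that they are all that is needed. The sources
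of the individual steps are given in Remarks 3.3 and 4.3. Part II contains the main
argument, the application to partition algebras, and the identification of the
annihilator with a cell ideal.

\bigskip\bigskip
\centerline{\bf\Large Part I: Words}

\section{Permutation modules and inversions}

The algebra $H$ has generators $T_1,\ldots,T_{n-1}$, subject to the braid
relations and $(T_k-q)(T_k+1)=0$. In particular each $T_k$ is invertible. It has
the $A$-basis $T_w$, $w\in\Sym(n)$, where $T_w$ is the product of generators along
a reduced expression for $w$. We write $l(w)$ for the length of $w$, and
$h\mapsto h^*$ for the anti-automorphism with $T_w^*=T_{w^{-1}}$.

A composition $\alpha$ of $n$ (zero parts are allowed) cuts the places
$1,\ldots,n$ into consecutive \emph{$\alpha$-blocks} of sizes
$\alpha_1,\alpha_2,\ldots$. Call an element $m$ of an $H$-module
\emph{$\alpha$-invariant} if $T_km=qm$ whenever $k$ and $k+1$ lie in the same
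$\alpha$-block. The permutation module $M(\alpha)$ is induced from the trivial
module of the Young subalgebra. In other words, it is generated by an
$\alpha$-invariant element subject to no further relations. Thus $Hm$ is a
homomorphic image of $M(\alpha)$ for every $\alpha$-invariant $m$.

The module $M(\alpha)$ has as an $A$-basis the words $u=u_1\cdots u_n$ of content
$\alpha$, that is, those with $\alpha_i$ letters equal to $i$ for each $i$. If
$\bar u$ denotes $u$ with the letters in places $k,k+1$ exchanged, then
$$T_ku=\begin{cases}qu&\text{if }u_k=u_{k+1},\\
\bar u&\text{if }u_k<u_{k+1},\\
q\bar u+(q-1)u&\text{if }u_k>u_{k+1}.\end{cases}\eqno{(1)}$$
This is \cite[Lemma 3.2]{DJ}, written for left modules, where $u$ stands for the
row standard tableau with $k$ in row $u_k$. (It holds over
$\mathbb Z[x,x^{-1}]$ with $q=x$, and so over $A$.) By (1) we have $Hu=H\bar u$,
so each word generates $M(\alpha)$.

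Write $(i,a)$ for the $a$th occurrence, from the left, of the letter $i$. A word
of content $\alpha$ is then an ordering of the symbols $(i,a)$,
$1\le a\le\alpha_i$. An \emph{inversion} of $u$ is a pair $\{(i,a),(j,b)\}$ such
that $i<j$ and $(j,b)$ precedes $(i,a)$ in $u$. Let $\Inv(u)$ be the set of
inversions, and call $\hgt(u)=|\Inv(u)|$ the \emph{height} of $u$. By
``$u$ + lower terms'' we mean $u$ plus a linear combination of words of smaller
height, and similarly for ``higher terms''.

Give $M(\alpha)$ the symmetric bilinear form in which distinct words are
orthogonal and $\langle u,u\rangle=q^{\hgt(u)}$. If $u_k<u_{k+1}$ then
$\langle T_ku,\bar u\rangle=q^{\hgt(u)+1}=\langle u,T_k\bar u\rangle$. So each
$T_k$ is self-adjoint, and
$$\langle hm,m'\rangle=\langle m,h^*m'\rangle\qquad(h\in H).$$
A Young permutation module is given the orthogonal sum of these forms. As $q$ is a
unit, each of these modules is identified with its dual by its form. Hence a
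homomorphism $f:X\to Y$ between two of them has an adjoint $f^*:Y\to X$, which is
again an $H$-homomorphism.

\begin{lemma}
If the composition $\beta$ is obtained from $\alpha$ by grouping and adding parts,
in any order, then there is an epimorphism $M(\alpha)\to M(\beta)$.
\end{lemma}

\begin{proof}
Fill the $i$th $\alpha$-block with the letter $j$ if $\alpha_i$ belongs to the
group making up $\beta_j$. The resulting word has content $\beta$, is
$\alpha$-invariant, and generates $M(\beta)$.
\end{proof}

\begin{lemma}
Let $X$ be an $H$-submodule of $M(\alpha)$, and let $u,v$ be words of content
$\alpha$ with $\Inv(u)\subseteq\Inv(v)$.

(i) If $X$ has an element $u$ + lower terms, it has an element $v$ + lower terms.

(ii) If $X$ has an element $v$ + higher terms, it has an element $u$ + higher terms.
\end{lemma}

\begin{proof}
If $u\ne v$, then two symbols adjacent in $u$, say in places $k,k+1$, occur in the
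opposite order in $v$. Their letters differ, and as $\Inv(u)\subseteq\Inv(v)$ they
form an inversion of $v$ and not of $u$. So $u_k<u_{k+1}$ and
$\Inv(u)\subset\Inv(\bar u)\subseteq\Inv(v)$. By induction on $\hgt(v)-\hgt(u)$ we
may assume that $v=\bar u$. By (1), $T_k$ changes heights by at most one. Now apply
$T_k$ to the given element in (i), and $q^{-1}T_k$ in (ii).
\end{proof}

\section{Standard words}

Fix $\lambda\in\Par(n)$. A word of content $\lambda$ is \emph{standard} if $(i,b)$
precedes $(i+1,b)$ for all $i$ and all $1\le b\le\lambda_{i+1}$. This says that the
corresponding tableau is standard, so the set $\Std(\lambda)$ of standard words has
$\dim(\lambda)$ elements. Let $N(\lambda)$ be the sum of the images of all
homomorphisms $M(\mu)\to M(\lambda)$ with $\mu\in\Par(n)$ and $\mu\rhd\lambda$.

\begin{lemma}
The standard words span $M(\lambda)$ modulo $N(\lambda)$.
\end{lemma}

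\begin{proof}
Fix $i$ and put $j=i+1$. Let $[a,b]$ be the sum of all words made of $a$ letters
$i$ and $b$ letters $j$. Write the weakly increasing word of content $\lambda$ as
$p\,i^{\lambda_i}j^{\lambda_j}p'$, and define by concatenation
$$g(a,b)=p\;i^{\lambda_i-a}\,[a,b]\;j^{\lambda_j-b}\,p'\in M(\lambda)
\qquad(0\le a\le\lambda_i,\ \ 0\le b\le\lambda_j).$$
We show, by downward induction on $a$, that
$$g(a,b)\in N(\lambda)\quad\text{whenever }a+b>\lambda_i.\eqno{(2)}$$

Let $a=\lambda_i$, so that $b\ge1$. Let $\alpha$ be obtained from $\lambda$ by
replacing $\lambda_i,\lambda_j$ with $\lambda_i+b,\lambda_j-b$. Since
$T_k(u+\bar u)=q(u+\bar u)$ by (1), the element $g(\lambda_i,b)$ is
$\alpha$-invariant. The partition $\mu$ obtained by sorting $\alpha$ strictly
dominates $\lambda$, and $M(\mu)$ maps onto $M(\alpha)$ by Lemma 2.1. This gives (2)
for $a=\lambda_i$.

Let $a<\lambda_i$. In $g(a+1,b-1)$ the bracket is followed by a letter $j$. Let $T$
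be the product of the $a+b$ generators that move this letter, one place at a time,
to the left of the bracket. By (1), passing an $i$ contributes a factor $1$ and
passing a $j$ contributes a factor $q$. So $T$ replaces $[a+1,b-1]\,j$ by
$q^{b-1}j\,[a+1,b-1]$. Since $[a+1,b]=i\,[a,b]+j\,[a+1,b-1]$, we obtain
$$g(a,b)=g(a+1,b)-q^{1-b}\,T\,g(a+1,b-1).$$
Both terms on the right lie in $N(\lambda)$ by induction, and (2) is proved.

Now let $v$ be a word of content $\lambda$ that is not standard, so that $(j,b)$
precedes $(i,b)$ for some $i$, $b$ and $j=i+1$. With $a=\lambda_i-b+1$ we have
$$g(a,b)=u+\text{lower terms},\qquad
u=p\;i^{b-1}j^b\,i^a\,j^{\lambda_j-b}\,p'.$$
The inversions of $u$ are the pairs $\{(i,a'),(j,b')\}$ with $b'\le b\le a'$, and
all of these are inversions of $v$. By (2) and Lemma 2.2(i), $N(\lambda)$ has an
element $v$ + lower terms. The lemma follows by induction on height.
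\end{proof}

Let $\lambda'$ be the transpose of $\lambda$, let $\Sym(\lambda')$ be the group of
permutations preserving each $\lambda'$-block, and put
$$y_\lambda=\sum_{w\in\Sym(\lambda')}(-q)^{-l(w)}T_w.$$

\begin{lemma}
(i) If $\mu\in\Par(n)$ and $y_\lambda M(\mu)\ne0$, then $\mu\unlhd\lambda$.

(ii) There are elements $e^\lambda_{st}\in Hy_\lambda H$, for
$s,t\in\Std(\lambda)$, such that
$$\langle u,e^\lambda_{st}v\rangle=\delta_{us}\delta_{tv}
\qquad\text{for all }u,v\in\Std(\lambda).$$
\end{lemma}

\begin{proof}
Write $y=y_\lambda$. By a block we mean a $\lambda'$-block.

(i) If $k,k+1$ lie in one block then, pairing each $w$ with $w\,(k,k+1)$, we see
that $y\in H(T_k-q)$. Hence $yT_k=-y$. By (1), $yu=0$ if $u_k=u_{k+1}$, and
$y\bar u=-yu$ otherwise. So $yM(\mu)$ is spanned by the elements $yu$ with $u$ of
content $\mu$ and strictly increasing on each block. Counting the letters $\le i$
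in such a word gives
$$\mu_1+\cdots+\mu_i\le\sum_a\min(i,\lambda'_a)=\lambda_1+\cdots+\lambda_i.$$

(ii) When $\mu=\lambda$ equality holds here for all $i$, so the only such word is
$$c=(1\,2\cdots\lambda'_1)(1\,2\cdots\lambda'_2)\cdots.$$
Thus $yM(\lambda)=Az$, where $z=yc$. As $c$ is strictly increasing on each block,
(1) shows that $T_wc$ is a word of height $\hgt(c)+l(w)$ for $w\in\Sym(\lambda')$.
So $z=c$ + higher terms. If $m\in M(\lambda)$ and $ym=\kappa z$ with $\kappa\in A$
then, since $y^*=y$, we have
$\kappa q^{\hgt(c)}=\langle c,ym\rangle=\langle z,m\rangle$. Therefore
$$q^{\hgt(c)}\,ym=\langle z,m\rangle z\qquad(m\in M(\lambda)).\eqno{(3)}$$

Let $s$ be standard and $i<j$. If $a\le b\le\lambda_j$ then $(i,a)$ precedes
$(j,b)$ in $s$. So every inversion $\{(i,a),(j,b)\}$ of $s$ has $b<a$. It is then an
inversion of $c$, in which $(i,a)$ lies in the $a$th block and $(j,b)$ in the
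$b$th. By Lemma 2.2(ii), $Hz$ has an element $z_s=s$ + higher terms.

When $\Std(\lambda)$ is listed by height, the matrix $(\langle z_s,t\rangle)$ is
triangular with units on the diagonal. Inverting it, we find $h_s\in H$ with
$\langle h_sz,t\rangle=\delta_{st}$ for all $s,t\in\Std(\lambda)$. Put
$e^\lambda_{st}=q^{\hgt(c)}h_s\,y\,h_t^*$. By (3),
$\langle u,e^\lambda_{st}v\rangle=\langle u,h_sz\rangle\langle h_tz,v\rangle$,
as required.
\end{proof}

\begin{remark}
Lemma 3.1 is essentially a dual form of the kernel intersection theorem,
\cite[17.18]{J} and \cite[Theorem 7.5]{DJ}; see also \cite{L}. The $g(a,b)$ are
Garnir elements, as used in \cite{M}. The plan of deriving all Garnir relations
from those involving a whole row is familiar from the theory of Schur and Weyl
modules \cite{ABW}. Lemma 3.2 combines the ideas behind James's submodule theorem
and the standard basis of the Specht module $Hz$; see \cite[Sections 4 and 8]{J}
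and \cite[Sections 4 and 5]{DJ}. The $e^\lambda_{st}$ are a variant of the signed
basis elements of Murphy \cite{M}.
\end{remark}

\bigskip\bigskip
\centerline{\bf\Large Part II: Double centralisers and annihilators}

\section{The double centraliser property and base change}

We fix elements $e^\lambda_{st}$ as in Lemma 3.2. Elements and maps defined over
$A$ keep their names after base change.

\begin{proposition}
Let $P$ be a Young permutation module such that $\sigma=\hat\zeta(P)$ is
co-saturated, and let $B$ be an $A$-algebra.

(i) The elements $e^\lambda_{st}$ with $\lambda\in\sigma$, acting on $P_B$, form a
basis of the left $B$-module $\DEnd_{H_B}(P_B)$.

(ii) The elements $e^\lambda_{st}$ with $\lambda\notin\sigma$ form a basis of the
left $B$-module $\Ann_{H_B}(P_B)$.
\end{proposition}

\begin{proof}
(i) For each $\mu\in\sigma$, Lemma 2.1 provides an epimorphism
$\pi_\mu:P\to M(\mu)$. It splits over $A$, so $\pi_\mu^*$ is a monomorphism that
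splits over $A$. We use $\pi_\mu^*$ to regard $M(\mu)$ as a submodule of $P$, and
$M(\mu)_B$ as a submodule of $P_B$. (Each $M(\mu)$ keeps its own bilinear form.)
Then $\pi_\mu$ is an endomorphism of $P_B$ with image $M(\mu)_B$.

Let $D=\DEnd_{H_B}(P_B)$ and $\phi\in D$. As $\phi$ commutes with $\pi_\mu$, it
preserves $M(\mu)_B$. If $f:M(\mu)\to P$ is a homomorphism then $\phi$ also commutes
with $f\pi_\mu$, so that $\phi f\pi_\mu=f\pi_\mu\phi=f\phi\pi_\mu$. Thus
$$\phi f=f\phi\quad\text{on }M(\mu)_B.\eqno{(4)}$$

List the elements of $\sigma$ as $\lambda^1,\ldots,\lambda^d$ in such a way that
$\lambda^i\rhd\lambda^k$ implies $i<k$. Let $D_k$ consist of those $\phi\in D$ that
vanish on $M(\lambda^i)_B$ for all $i\le k$. Then $D_0=D$. Also $D_d=0$ by (4),
because $P$ is a sum of images of the $M(\mu)$, $\mu\in\sigma$. So it is enough to
show, for $\lambda=\lambda^k$, that the $e^\lambda_{st}$ lie in $D_{k-1}$ and give
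a basis of $D_{k-1}/D_k$.

Extend the forms by $\langle m,b\otimes m'\rangle=b\langle m,m'\rangle$, and
consider the left $B$-linear map
$$\theta:\phi\longmapsto\bigl(\langle s,\phi t\rangle\bigr)_{s,t\in\Std(\lambda)}$$
from $D_{k-1}$ to square matrices over $B$. By Lemma 3.2, the $e^\lambda_{st}$ lie
in $D_{k-1}$ and $\theta$ takes them to the matrix units. Clearly $\theta(D_k)=0$.
It remains to see that $\theta(\phi)=0$ implies $\phi\in D_k$.

Let $\phi\in D_{k-1}$, and let $f:M(\mu)\to M(\lambda)$ be a homomorphism with
$\mu\rhd\lambda$. By co-saturation $\mu\in\sigma$, and it comes before $\lambda$ in
the list, so $\phi$ vanishes on $M(\mu)_B$. For $m\in M(\mu)$ and
$m'\in M(\lambda)$, applying (4) to $f$ and to $f^*$ gives
$$\langle m',\phi fm\rangle=\langle m',f\phi m\rangle=0,\qquad
\langle fm,\phi m'\rangle=\langle m,f^*\phi m'\rangle
=\langle m,\phi f^*m'\rangle=0.$$
So the $B$-valued bilinear form $\langle-,\phi-\rangle$ on $M(\lambda)$ vanishes
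when either argument lies in $N(\lambda)$. If also $\theta(\phi)=0$, then this form
is zero by Lemma 3.1, and so $\phi$ kills every word of content $\lambda$. Finally,
$\phi$ commutes with the right multiplications by elements of $B$, since these are
$H_B$-endomorphisms of $P_B$. Hence $\phi$ vanishes on $M(\lambda)_B$, that is,
$\phi\in D_k$.

(ii) Part (i) applies to the regular module $H=M(1^n)$, for which $\hat\zeta$ is all
of $\Par(n)$. As $H_B$ acts faithfully on itself, the $e^\lambda_{st}$,
$\lambda\in\Par(n)$, form a $B$-basis of $H_B$. Those with $\lambda\notin\sigma$
kill $P_B$, by Lemma 3.2(i) and co-saturation. The others act on $P_B$ as linearly
independent maps, by (i).
\end{proof}

Let $\sharp$ be the automorphism of $H$ with $T_k^\sharp=q-1-T_k$. It exchanges the
trivial and sign characters of each Young subalgebra. The \emph{signed Young
permutation modules} are the twists by $\sharp$ of the Young permutation modules,
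and we attach to each the set $\hat\zeta$ of the untwisted module.

\begin{corollary}
Let $P$ be a Young permutation module or a signed Young permutation module such
that $\sigma=\hat\zeta(P)$ is co-saturated. Let $B$ be any $A$-algebra.

(i) The $H_B$-module $P_B$ has the double centraliser property. In particular so
does the $H$-module $P$.

(ii) The $B$-modules $\DEnd_{H_B}(P_B)$ and $\Ann_{H_B}(P_B)$ are free, of ranks
$\sum_{\lambda\in\sigma}\dim(\lambda)^2$ and
$n!-\sum_{\lambda\in\sigma}\dim(\lambda)^2$ respectively.

(iii) The natural maps
$$B\otimes_A\Ann_H(P)\to\Ann_{H_B}(P_B),\qquad
B\otimes_A\DEnd_H(P)\to\DEnd_{H_B}(P_B)$$
are isomorphisms.
\end{corollary}

The second map in (iii) takes $b\otimes\phi$ to
$b'\otimes m\mapsto bb'\otimes\phi(m)$. In \cite{D} its first factor is written
$B^{\rm op}$, which is the same $A$-module.

\begin{proof}
Twisting by $\sharp$ changes neither the image of $H_B$ nor the double centraliser,
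and it replaces the annihilator by its image under $\sharp$. So we may take $P$ to
be a Young permutation module. Parts (i) and (ii) are then read off from
Proposition 4.1. The second map in (iii) does land in $\DEnd_{H_B}(P_B)$, since
every $\phi\in\DEnd_H(P)$ is the action of an element of $H$. By the proposition,
applied over $A$ and over $B$, each map in (iii) takes a basis to a basis.
\end{proof}

\begin{remark}
The use of coarsenings is Donkin's; compare Lemma 2.1 with \cite[Lemma 8.6]{D}. The
argument for (4) is a standard one for biendomorphism rings, see
\cite[Section 14]{AF}. Triangular arguments along the dominance order are used for
the annihilator in \cite{Ha} and \cite[Proposition 8.8]{D}. Lemma 3.1 is what allows
one to argue in this way with the whole double centraliser.
\end{remark}

\begin{remark}
The proof of Proposition 4.1(i) uses only that each $M(\mu)$, $\mu\in\sigma$, is
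both a quotient and an $A$-split submodule of $P$, and that $P$ is a sum of images
of these modules. So it also covers the Young modules of \cite[Corollary 5.8]{D}.
Over a field, $M(\lambda)$ is the direct sum of the Young module $Y(\lambda)$ and
copies of modules $Y(\mu)$ with $\mu\rhd\lambda$. If $Y$ is a finite direct sum of
Young modules whose labels make up a co-saturated set $\sigma$, then
$P=Y^{\oplus r}$ meets the conditions for large $r$. Since
$\DEnd_H(Y^{\oplus r})$ is $\DEnd_H(Y)$ acting diagonally, $Y$ has the double
centraliser property.
\end{remark}

\section{Example: tensor space and partition algebras}

The coarsenings of a hook $(a,1^b)$ are exactly the partitions $\lambda$ of $a+b$
with $\lambda_1\ge a$. Indeed the group containing $a$ has sum at least $a$, and the
parts equal to $1$ may be distributed at will. These partitions form a co-saturated
set. So Corollary 4.2 applies to every finite direct sum of hook permutation
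modules.

Now take $q=1$. Let $\Sym(n)$ permute a basis $v_1,\ldots,v_n$ of a free $A$-module
$V$ and act diagonally on $V^{\otimes r}$, where $r\ge1$. Restrict the action to
$\Sym(m)$, where $1\le m\le n$. The stabiliser of
$v_{i_1}\otimes\cdots\otimes v_{i_r}$ is the pointwise stabiliser of
$\{i_1,\ldots,i_r\}\cap\{1,\ldots,m\}$. Hence $V^{\otimes r}$ is a direct sum of
modules $M(m-b,1^b)$, where a zero part is omitted, and the largest $b$ that occurs
is $\min(r,m)$. Corollary 4.2 therefore applies, with
$$\sigma=\{\lambda\in\Par(m)\mid\lambda_1\ge m-r\}.$$

The partition algebras $P_r(n)$ and $P_{r+1/2}(n)$ act on $V^{\otimes r}$, and their
images are the centralisers of $\Sym(n)$ and $\Sym(n-1)$ respectively. This is the
orbit calculation of \cite[Theorem 3.6]{HR}, which is valid over any commutative
ring. Taking $m=n$ and $m=n-1$ (the case $n=1$ being trivial) we recover the
theorem of \cite{BDM}.

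\begin{corollary}
Over every commutative ring $A$, the algebra $A\Sym(n)$ maps onto
$\End_{P_r(n)}(V^{\otimes r})$, and $A\Sym(n-1)$ maps onto
$\End_{P_{r+1/2}(n)}(V^{\otimes r})$.
\end{corollary}

\section{The annihilator as a cell ideal}

Put $J=\mathbb Z[x,x^{-1}]$ and $K=\mathbb Q(x)$. Following \cite[Section 8]{D}, call
a cell structure on $H$, in the sense of \cite{GL}, \emph{regular} if it arises by
the base change $x\mapsto q$ from one on $\Hec(n)_{J,x}$ whose poset is
$(\Par(n),\unlhd)$ and whose cell modules are the Specht modules $\Sp(\lambda)$. If
$\tau\subseteq\Par(n)$ is closed downwards, the cell ideal $H(\tau)$ is the span of
the cellular basis elements with labels in $\tau$.

To match our labels with these we use two classical facts, which were not needed
above. The algebra $\Hec(n)_{K,x}$ is semisimple, with pairwise non-isomorphic
simple modules $\Sp(\lambda)_K$, $\lambda\in\Par(n)$ \cite{DJ}. By Young's rule,
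$\Sp(\lambda)_K$ occurs in $M(\mu)_K$ if and only if $\lambda\unrhd\mu$; see
\cite[14.1]{J} and \cite[Theorem 7.2]{M}.

\begin{corollary}
Let $P$ be a Young permutation module such that $\sigma=\hat\zeta(P)$ is
co-saturated, and let $\tau=\Par(n)\setminus\sigma$. For every regular cell
structure on $H$ we have
$$\Ann_H(P)=\sum_{\lambda\in\tau}Hy_\lambda H=H(\tau).$$
\end{corollary}

\begin{proof}
The middle ideal kills $P$ by Lemma 3.2(i), and it contains the basis of
$\Ann_H(P)$ given in Proposition 4.1(ii). This proves the first equality.

The module $P$ comes by base change from a Young permutation module over $J$. Both
$\Ann_H(P)$ and $H(\tau)$ commute with the base change $J\to A$, the former by
Corollary 4.2(iii). So we may assume that $A=J$ and $q=x$. By Young's rule, the
simple constituents of $P_K$ are exactly those labelled by $\sigma$. The
constituents of $H(\tau)_K$ have labels in $\tau$, and those of $H_K/H(\tau)_K$ have
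labels in $\sigma$. By semisimplicity, $H(\tau)_K=\Ann_{H_K}(P_K)$. Since $P$ is
free over $J$ and $H(\tau)$ is spanned by part of a basis of $H$, intersecting with
$H$ gives $H(\tau)=\Ann_H(P)$.
\end{proof}

\begin{remark}
The equality $\Ann_H(P)=H(\tau)$ is \cite[Proposition 8.8]{D}, and the argument
over $J$ is that of \cite[Lemmas 8.2 and 8.4]{D}. Donkin points out in
\cite[Remark 8.9]{D} that his base change results do not apply to $J$, which is not
a Dedekind domain, and he gives a separate proof using Murphy's basis.
Corollary 4.2 holds over $J$, so that proof is no longer needed. For $q=1$, the
first equality is proved in \cite[Section 3]{D2} by means of polynomial
representations of general linear groups.
\end{remark}

\end{document}
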